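\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\bv}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ro}{ro}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\begin{document}

\title[Indestructibility without surgery]{Indestructibility of generically strong cardinals without surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

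\begin{abstract}
Cody and Cox showed that the generic strongness and the ideal strongness of $\omega_1$ survive the addition of Cohen subsets of $\omega_1$, and they extended this to other successors of regular cardinals. Their proof builds a generic filter over the target of an embedding and then corrects it by surgery. We replace both steps by one density argument: it suffices to force with the conditions that agree with the image of the Cohen generic. The argument needs no hypothesis on cardinal arithmetic. It also works without closure of the target model, which answers one of their questions.
\end{abstract}

\subjclass[2010]{Primary 03E35; Secondary 03E55}
\keywords{generic large cardinals, ideal extender, Cohen forcing, indestructibility}

\maketitle

\section{Introduction}

A cardinal as small as $\omega_1$ can be the critical point of an elementary embedding $j:V\to M$, provided that $j$ is allowed to live in a forcing extension. Large cardinal properties thus acquire \emph{generic} versions, in which any poset may add the embedding, and \emph{ideal} versions, in which the embedding is the generic ultrapower by an ideal or a system of ideals. See Foreman \cite{ForemanHandbook} for a survey.

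The indestructibility theorems of Laver \cite{Laver} for supercompact cardinals and of Gitik and Shelah \cite{GitikShelah} for strong cardinals begin with a preparatory forcing. Generic large cardinals can be indestructible outright. For instance, Foreman \cite{ForemanDuality} deduced from his Duality Theorem that proper forcing preserves the ideal supercompactness of $\omega_1$. The corresponding versions of strongness are due to Claverie \cite{Claverie}, and for these Cody and Cox obtained the following.

\begin{theorem}[Cody--Cox \cite{CC}]\label{thm_main}
For every $\theta$, the poset $\Add(\omega_1,\theta)$ preserves the generic strongness of $\omega_1$, and it preserves the ideal strongness of $\omega_1$.
\end{theorem}

We give a simpler proof of this theorem and of its generalization to $\kappa=\mu^+$ with $\mu$ regular, which is Theorem \ref{thm_general} below. The proof in \cite{CC} assumes that $2^{<\kappa}=\kappa$ and that $M$ is closed under ${<}\mu$-sequences. We do not use the first assumption, and we use the second only to show that the new target model is closed as well. This answers \cite[Question 3]{CC}.\footnote{Numbered references to \cite{CC} are to the arXiv version of March 2014.} We take the definitions in the form in which the proof in \cite{CC} uses them. Remark \ref{rem_conventions} says where this differs from their original wording.

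The problem is to lift $j:V\to M$ through a generic $g$ for $\P=\Add(\kappa,\theta)$. The natural master condition $c=\bigcup j[g]$ need not belong to $M$. Cody and Cox construct an $M$-generic filter for $j(\P)$, overwrite it with $c$, and recover genericity by Woodin's surgery method. We instead force with
\[
\Q=\{q\in j(\P): q\cup c\text{ is a function}\}.
\]
Every dense subset of $j(\P)$ in $M$ has dense intersection with $\Q$, so the embedding lifts (Theorem \ref{thm_lift}). The extra forcing does no harm in the ideal case, because the extender of the lifted embedding records which conditions belong to the new generic (Theorem \ref{thm_duality}). Section \ref{sec_proof} puts these two facts together.

Several ingredients come from earlier work. From \cite{CC} we keep the use of internal approachability to find $g$ in $M$, the observation that small pieces of $j$ belong to $M$, the verification of approachability after lifting, and the derived ideal extender. The idea of meeting dense sets while respecting a family of partial master conditions goes back to Magidor \cite{Magidor}. The computation in Section \ref{sec_duality} adapts to extenders the proof of Foreman's Duality Theorem in the form given by Eskew \cite[Theorem 1.1]{Eskew}, where one forces with a quotient of $j(\P)$. Everything we need from these sources is proved below.

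\section{Preliminaries}

Throughout, $\mu$ is an infinite regular cardinal and $\kappa=\mu^+$, so $|H_\kappa|=2^\mu$. A \emph{generic embedding} is an elementary embedding $j:V\to M$ with critical point $\kappa$ and $M$ transitive, definable in a set-generic extension $V[G]$. It is \emph{closed} if ${}^{<\mu}M\cap V[G]\subseteq M$.

\subsection{Ideal extenders}

A set $\Sigma\subseteq j(H_\kappa)$ \emph{generates} $j$ if
\[
M=\{j(f)(a): a\in\Sigma,\ f\in V,\ \dom(f)=H_\kappa\}.
\]
We call $j$ \emph{short} if $j(H_\kappa)$ generates it. A short embedding is determined by the set $j\restrict\wp(H_\kappa)$, so we may speak of names for it. The well-founded ultrapowers by $(\kappa,\eta)$-extenders over $V$, with measures on the sets $[\kappa]^n$, are exactly the embeddings generated by $[\eta]^{<\omega}$, where $\eta\le j(\kappa)$. They are short, and if $2^{<\kappa}=\kappa$ then every short embedding is of this kind.

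For finite sets of ordinals $a\subseteq b$ and $x\subseteq[\kappa]^{|a|}$, let $x_{a,b}\subseteq[\kappa]^{|b|}$ be the preimage of $x$ under projection to the positions that $a$ occupies in $b$. Suppose $F=\langle F_a:a\in[\eta]^{<\omega}\rangle$, where $F_a$ is a $\kappa$-complete filter on $[\kappa]^{|a|}$, and suppose $F$ is \emph{compatible}, meaning that $x\in F_a$ iff $x_{a,b}\in F_b$. The forcing $\E_F$ consists of the pairs $(a,x)$ with $x$ an $F_a$-positive set, ordered by
\[
(a,x)\le(b,y)\iff x_{a,a\cup b}\setminus y_{b,a\cup b}\text{ is $F_{a\cup b}$-null}.
\]
Claverie uses the system of filters spanned by $F$ and $(a,x)$ in place of the pair. The equivalent presentation by pairs follows \cite{AudritoSteila} and \cite[Section 2]{Cox}.

\begin{definition}\label{def_extender}
Such a system $F$ is a \emph{precipitous $(\kappa,\eta)$-ideal extender} if every generic $G\subseteq\E_F$ is an extender over $V$ with well-founded ultrapower. That is, in $V[G]$ there is a generic embedding $j$, generated by $[\eta]^{<\omega}$, such that
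\[
(a,x)\in G\iff a\in j(x).
\]
\end{definition}

\begin{definition}\label{def_strong}
The cardinal $\kappa$ is \emph{generically strong} if for every $\lambda$ some poset forces that there is a generic embedding $j:V\to M$ with $H^V_\lambda\subseteq M$ and $j(\kappa)>\lambda$. It is \emph{ideally strong} if the poset can always be taken to be $\E_F$ for a precipitous ideal extender $F$, with $j$ its generic ultrapower map.
\end{definition}

\subsection{Internal approachability}

A set $X\supseteq\mu$ belongs to $\IA_\mu$ if it is the union of a continuous $\subseteq$-increasing sequence $\langle N_i:i<\mu\rangle$ of sets of size less than $\mu$, all of whose proper initial segments belong to $X$ (see \cite{ForemanMagidor}). We say that the sequence \emph{approaches} $X$.

For regular $\lambda>\kappa$, a generic embedding $j:V\to M$ is a \emph{$\lambda$-witness} if $H^V_\lambda\in M$ and $M\models H^V_\lambda\in\IA_\mu$. In that case $H^V_\lambda$ has size $\mu$ in $M$, so $j(\kappa)>\lambda$. Moreover, each term $N_i$ of an approaching sequence in $M$ belongs to $V$ and has size less than $\mu$ there. Otherwise an injection of $\mu$ into $N_i$ would lie in $H^V_\lambda\subseteq M$. Intersecting the $N_i$ with $H^V_{\lambda'}$ now shows that $j$ is a $\lambda'$-witness for every regular $\lambda'$ with $\kappa<\lambda'\le\lambda$.

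\begin{lemma}\label{lem_short}
If $V[G]$ has a $\lambda$-witness, then it has a short one.
\end{lemma}

\begin{proof}
Let $j:V\to M$ be a $\lambda$-witness. The sets $j(f)(a)$, for $f\in V$ with domain $H_\kappa$ and $a\in j(H_\kappa)$, form an elementary submodel of $M$. It includes $\ran(j)$ and the transitive set $j(H_\kappa)=H^M_{j(\kappa)}$. If $\pi$ is its transitive collapse, then $\pi\circ j$ is short and $\pi$ fixes every element of $H^M_{j(\kappa)}$. In particular $\pi$ fixes $H^V_\lambda$ and any sequence in $M$ approaching it.
\end{proof}

\begin{lemma}\label{lem_generic}
Suppose $j:V\to M$ is a $\lambda$-witness and $\P\in H^V_\lambda$ is ${<}\kappa$-closed in $V$. Then every $p\in\P$ belongs to a $(V,\P)$-generic filter $g\in M$.
\end{lemma}

\begin{proof}
Let $\langle N_i:i<\mu\rangle\in M$ approach $H^V_\lambda$, and fix a wellorder of $\P$ in $H^V_\lambda$. Working in $M$, let $p_i$ be the least condition that extends $p$ and all $p_k$ for $k<i$, and lies in every dense open subset of $\P$ belonging to $N_i$. The recursion below $i$ can be carried out in $V$ from $\langle N_k:k<i\rangle$. Hence $\langle p_k:k<i\rangle\in V$, and $p_i$ exists because $|N_i|^V<\mu$ and $\P$ is ${<}\kappa$-closed. Every dense open subset of $\P$ in $V$ belongs to some $N_i$, so the $p_i$ generate the required filter.
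\end{proof}

\begin{definition}\label{def_IA}
The cardinal $\kappa$ is \emph{generically strong on $\IA_\mu$} if for every regular $\lambda>\kappa$ some poset forces that there is a short closed $\lambda$-witness. It is \emph{ideally strong on $\IA_\mu$} if the poset can always be taken to be $\E_F$ for a precipitous ideal extender $F$, with the generic ultrapower map as the witness.
\end{definition}

\begin{theorem}\label{thm_general}
Let $\mu$ be regular and $\kappa=\mu^+$. For every $\theta$, each of the two properties in Definition \ref{def_IA} is preserved by $\Add(\kappa,\theta)$. The same holds if the words ``short closed'' are deleted from that definition.
\end{theorem}

When $\mu=\omega$, a $\lambda$-witness is just a generic embedding for which $H^V_\lambda$ is a countable element of $M$. Any embedding as in Definition \ref{def_strong} for a cardinal above $|H_\lambda|$ has this property. So the last sentence of Theorem \ref{thm_general} includes Theorem \ref{thm_main}.

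\begin{remark}\label{rem_conventions}
Our definitions make explicit three conventions on which the proof in \cite{CC} relies.
\begin{enumerate}
\item In \cite[Definition 6]{CC} the closed witness is not said to be short, but the proof takes it to be an extender ultrapower \cite[Theorem 4 and Corollary 5]{CC}. This is automatic in the ideal case. By Lemma \ref{lem_short}, shortness is also no restriction if $\mu=\omega$ or if closure is dropped. If $\mu>\omega$ and the given closed witnesses are not short, Theorem \ref{thm_general} still yields witnesses in the extension, but we do not claim that they are closed.

\item The same definition prescribes the length $\lambda^+$ for the ideal extender, and the proof treats large $\lambda$. Our proof keeps the length of the extender unchanged whenever $\Add(\kappa,\theta)\in H_\lambda$, so it also preserves this normalization for all large regular $\lambda$.

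\item Claverie's definitions ask only that a prescribed set belong to $M$. The clause $j(\kappa)>\lambda$ enters through \cite[Lemma 1 and Remark 3]{CC}. For generic strongness we regard it as part of the definition. For ideal strongness it is redundant, for the following reason. Given $\lambda\ge\kappa$, take a strong limit $\delta>\lambda$ of cofinality $\kappa$, put $\chi=(2^\delta)^+$, and let $\E_F$ force $H^V_\chi\subseteq M$. If $F$ had length at most $\lambda$, then $\E_F$ would preserve $\chi$, and counting functions would give $\delta<j(\delta)<\chi$. Then $M$ would contain an injection of its strong limit cardinal $j(\delta)$ into $\wp(\delta)$. So the length of $F$, and hence $j(\kappa)$, exceeds $\lambda$.
\end{enumerate}
\end{remark}

\subsection{Two facts about forcing}

The first is Silver's lifting criterion and the second is the usual factorization over a complete subalgebra. See \cite[Section 9]{Cummings} and \cite[Chapters 15 and 16]{Jech}, respectively.

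\begin{fact}\label{fact_silver}
If $j:V\to M$ is elementary, $g$ is $(V,\P)$-generic, $h$ is $(M,j(\P))$-generic and $j[g]\subseteq h$, then $j^*(\tau^g)=j(\tau)^h$ defines an elementary embedding $j^*:V[g]\to M[h]$ that extends $j$ and sends $g$ to $h$.
\end{fact}

\begin{fact}\label{fact_quotient}
Let $\dot g$ be an $\R$-name for a $(V,\P)$-generic filter, and let $g$ be its value in some $\R$-generic extension. In $V[g]$, let $\R/g$ be the quotient of $\ro(\R)^V$ by the filter generated by $\{\bv{p\in\dot g}:p\in g\}$, with quotient map $b\mapsto[b]$. Then $\R/g$ is a complete Boolean algebra. If $H$ is $(V[g],\R/g)$-generic, then $K=\{r\in\R:[r]\in H\}$ is $(V,\R)$-generic, $\dot g^K=g$, and $V[g][H]=V[K]$. If $\R_0\in V$ is dense in $\R$, then the nonzero elements $[r]$ with $r\in\R_0$ are dense in $\R/g$.
\end{fact}

\section{Lifting generic embeddings by forcing}\label{sec_lift}

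From now on $\theta\ge1$, and $\P=\Add(\kappa,\theta)$ is the set of partial functions from $\theta\times\kappa$ to $2$ of size at most $\mu$, ordered by reverse inclusion. The cardinal $\lambda$ is regular with $\P\in H_\lambda$. In particular $\lambda>2^\mu$.

\begin{theorem}\label{thm_lift}
Suppose $j:V\to M$ is a short $\lambda$-witness in $V[G]$ and $g\in M$ is $(V,\P)$-generic. Put $c=\bigcup j[g]$, and let $h$ be generic over $V[G]$ for the suborder
\[
\Q=\{q\in j(\P):q\cup c\text{ is a function}\}
\]
of $j(\P)$. Then $j$ lifts to $j^*:V[g]\to M[h]$ with $j^*(g)=h$. Moreover:
\begin{enumerate}
\item every set that generates $j$ also generates $j^*$;
\item $M[h]\models H^{V[g]}_\lambda\in\IA_\mu$;
\item if $j$ is closed, then $M[h]$ is closed under ${<}\mu$-sequences in $V[G][h]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $j(p)=j[p]$ for $p\in\P$, the function $c$ has domain $j[\theta\times\kappa]$ and sends $j(s)$ to $(\bigcup g)(s)$.

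\begin{claim}
If $D\in M$ is dense in $j(\P)$, then $D\cap\Q$ is dense in $\Q$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $q\in\Q$, and write $(q,D)=j(f)(a)$ with $f:H_\kappa\to H_\lambda$ in $V$. In $V$, choose $N\prec H_\lambda$ of size $2^\mu$ with ${}^\mu N\subseteq N$ and $\ran(f)\cup\{\P\}\subseteq N$. Then $q,D\in j(N)$. Put $S=N\cap(\theta\times\kappa)$. A condition of $\P$ belongs to $N$ iff its domain is included in $S$. Hence a condition of $j(\P)$ belongs to $j(N)$ iff its domain is included in $j(S)$.

Take an injection $e:S\to\wp(\mu)$ in $V$, so that $e\in H^V_\lambda\subseteq M$. As $j$ fixes all subsets of $\mu$, we have $j\restrict S=j(e)^{-1}\circ e\in M$. Since also $g\in M$, the function
\[
m=c\restrict j(S)=c\restrict j[S]
\]
belongs to $M$. It has size at most $\mu$ there, because $S\subseteq H^V_\lambda$. Thus $q\cup m$ is a condition of $j(\P)$, and it belongs to $j(N)$. As $j(N)\prec j(H_\lambda)$, it has an extension $r\in D\cap j(N)$. Now $\dom(r)\subseteq j(S)$ and $r\supseteq c\restrict j(S)$, so $r\in\Q$.
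\end{proof}

The set $\Q$ is upward closed in $j(\P)$, so $h$ is a filter on $j(\P)$. By the Claim it is $M$-generic. If $p\in g$ and $q\in\Q$ then $q\cup j(p)\in\Q$, so $j[g]\subseteq h$ by genericity. Fact \ref{fact_silver} now gives $j^*$.

(1) Note that $H_\kappa^{V[g]}=H_\kappa^V$. If $j(f)(a)$ is a $j(\P)$-name, its value under $h$ is $j^*(f')(a)$, where $f'(u)=f(u)^g$.

(2) Let $\langle N_i:i<\mu\rangle\in M$ approach $H^V_\lambda$, and let $N_i[g]$ be the set of values under $g$ of the $\P$-names in $N_i$. In $M$ these sets form a continuous increasing sequence of sets of size less than $\mu$. Its union is $H^V_\lambda[g]=H^{V[g]}_\lambda$. Each proper initial segment is computed from $g$ and an initial segment of $\langle N_i:i<\mu\rangle$, and so belongs to $H^{V[g]}_\lambda$.

(3) A descending sequence in $\Q$ of length less than $\mu$ that lies in $V[G]$ lies in $M$, so its union is in $\Q$. Thus $\Q$ is ${<}\mu$-closed in $V[G]$. Given a ${<}\mu$-sequence of elements of $M[h]$ in $V[G][h]$, choose a name in $M$ for each term. The sequence of names lies in $V[G]$, hence in $M$, and we may evaluate it in $M[h]$.
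\end{proof}

\section{Ideal extenders and duality}\label{sec_duality}

Suppose a poset $\E$ forces that $j:V\to M$ is a short $\lambda$-witness and that $\dot g\in M$ is $(V,\P)$-generic. Let $\R=\E*\dot\Q$, where $\dot\Q$ names the poset of Theorem \ref{thm_lift}, and let $g$ be the value of $\dot g$ in some generic extension. By Fact \ref{fact_quotient}, forcing with $\R/g$ over $V[g]$ produces a model $V[G][h]$ with $\dot g^G=g$, and therefore an embedding $j^*:V[g]\to M[h]$. We show that if $\E$ is the forcing of an ideal extender, then so is $\R/g$.

\begin{theorem}\label{thm_duality}
In this situation, suppose that $\E=\E_F$ for a precipitous $(\kappa,\eta)$-ideal extender $F$ and that $j$ is its generic ultrapower map. In $V[g]$, for $a\in[\eta]^{<\omega}$ and $y\subseteq[\kappa]^{|a|}$, put
\[
\iota(a,y)=\bv{a\in j^*(y)}_{\R/g},\qquad F^*_a=\{y:\iota(a,y)=1\}.
\]
Then $\iota$ is a dense embedding of $\E_{F^*}$ into $\R/g$, and $F^*$ is a precipitous $(\kappa,\eta)$-ideal extender whose generic ultrapower map is $j^*$.
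\end{theorem}

\begin{proof}
Each map $y\mapsto\iota(a,y)$ is a $\kappa$-complete Boolean homomorphism, and $\iota(a,y)=\iota(b,y_{a,b})$ for $a\subseteq b$. Hence $F^*$ is a compatible system of $\kappa$-complete filters, $(a,y)$ is a condition of $\E_{F^*}$ iff $\iota(a,y)\ne0$, and $(a,y)\le(b,z)$ iff $\iota(a,y)\le\iota(b,z)$.

To see that the range is dense, let $\R_0$ consist of the conditions $r=((a,x),\dot q)$ of $\R$ such that $(a,x)\Vdash\dot q=j(f)(a)$ for some $f:[\kappa]^{|a|}\to\P$ in $V$. This set is dense in $\R$: extend the first coordinate to decide a representation of $\dot q$, and pass to the union of the two finite index sets. Given such an $r$, put
\[
y=\{u\in x:f(u)\in g\}\in V[g].
\]
Since $j^*(g)=h$, it is forced by $\R/g$ that
\[
a\in j^*(y)\iff a\in j(x)\text{ and }j(f)(a)\in h\iff r\in G*h.
\]
Thus $\iota(a,y)=[r]$, and the range of $\iota$ is dense by Fact \ref{fact_quotient}.

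Consequently every $(V[g],\E_{F^*})$-generic filter has the form
\[
\iota^{-1}[H]=\{(a,y):a\in j^*(y)\}
\]
for a $(V[g],\R/g)$-generic $H$ that yields the same extension. By Theorem \ref{thm_lift}(1), $j^*$ is generated by $[\eta]^{<\omega}$. This is what Definition \ref{def_extender} requires.
\end{proof}

\section{Proof of main theorem}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
Assume that $\kappa$ has one of the four properties in question. Fix $p\in\P$ and a regular $\lambda$ with $\P\in H_\lambda$. Let $\E$ force that $j:V\to M$ is a $\lambda$-witness of the appropriate kind. If shortness is not already part of the assumption, arrange it by Lemma \ref{lem_short}. By Lemma \ref{lem_generic} there is an $\E$-name $\dot g$ for a $(V,\P)$-generic filter that belongs to $M$ and contains $p$. Let $\R$ and $g$ be as in Section \ref{sec_duality}.

By Theorem \ref{thm_lift}, the algebra $\R/g$ forces over $V[g]$ that $j^*$ is a short $\lambda$-witness. If $j$ was forced to be closed, then so is $j^*$. In the ideal case, Theorem \ref{thm_duality} shows that $\R/g$ is equivalent to the forcing of a precipitous ideal extender of the original length, with generic ultrapower map $j^*$. So $V[g]$ satisfies the instance at $\lambda$ of the property we began with.

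Since $p\in g$ and $p$ was arbitrary, no condition of $\P$ forces this instance to fail. Hence $\P$ forces it. This holds for all large regular $\lambda$, and a witness for $\lambda$ also serves for the smaller regular cardinals above $\kappa$.
\end{proof}

\section{Questions}

The first and third conventions of Remark \ref{rem_conventions} suggest the following.

\begin{question}
Let $\mu>\omega$, and suppose that closed $\lambda$-witnesses, not necessarily short, can be forced for every regular $\lambda>\kappa$. Does this remain true after forcing with $\Add(\kappa,\theta)$? The proof of Lemma \ref{lem_short} gives no information about closure.
\end{question}

\begin{question}
Is the clause $j(\kappa)>\lambda$ redundant in the definition of generic strongness, as it is for ideal strongness?
\end{question}

\begin{thebibliography}{99}

\bibitem{AudritoSteila}
G. Audrito and S. Steila, \emph{Generic large cardinals and systems of filters}, arXiv:1511.05326.

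\bibitem{Claverie}
B. Claverie, \emph{Ideals, ideal extenders and forcing axioms}, Ph.D. thesis, Universit\"at M\"unster, 2010.

\bibitem{CC}
B. Cody and S. Cox, \emph{Indestructibility of generically strong cardinals}, Fund. Math. \textbf{232} (2016), 131--149; arXiv:1403.6398.

\bibitem{Cox}
S. Cox, \emph{On the universality of the nonstationary ideal}, arXiv:1704.05791.

\bibitem{Cummings}
J. Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{Eskew}
M. Eskew, \emph{Some mutually inconsistent generic large cardinals}, RIMS K\^oky\^uroku \textbf{1949}; arXiv:1901.01143.

\bibitem{ForemanHandbook}
M. Foreman, \emph{Ideals and generic elementary embeddings}, Handbook of Set Theory, Springer, 2010, 885--1147.

\bibitem{ForemanDuality}
M. Foreman, \emph{Calculating quotient algebras of generic embeddings}, Israel J. Math. \textbf{193} (2013), 309--341.

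\bibitem{ForemanMagidor}
M. Foreman and M. Magidor, \emph{Large cardinals and definable counterexamples to the continuum hypothesis}, Ann. Pure Appl. Logic \textbf{76} (1995), 47--97.

\bibitem{GitikShelah}
M. Gitik and S. Shelah, \emph{On certain indestructibility of strong cardinals and a question of Hajnal and Shelah}, Arch. Math. Logic \textbf{28} (1989), 35--42.

\bibitem{Jech}
T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Laver}
R. Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. \textbf{29} (1978), 385--388.

\bibitem{Magidor}
M. Magidor, \emph{On the existence of nonregular ultrafilters and the cardinality of ultrapowers}, Trans. Amer. Math. Soc. \textbf{249} (1979), 97--111.

\end{thebibliography}

\end{document}
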